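\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\io}{\int_\Omega}
\newcommand{\tmax}{T_{\rm max}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lp}[2]{\Vert{#2}\Vert_{L^{#1}(\Omega)}}

\begin{document}
\begin{center}
{\Large\bf Boundedness up to the value $\frac{n}{n-2}$ in fully parabolic
chemotaxis systems with logarithmic sensitivity\\ in dimensions three to six}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We study the Neumann problem for the Keller--Segel system
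\[
 u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v),\qquad v_t=\Delta v+u-v
\]
in a smooth bounded domain $\Omega\subset\Rn$, $n\ge3$.
For $\chi(s)=\frac{K}{a+s}$ with $a\geq0$ we prove that all solutions are global
and bounded whenever $0<K\le\frac9n$. No symmetry, convexity or smallness of the
data is assumed. For $3\le n\le6$ this covers the whole range
$K\le\frac{n}{n-2}$, whose endpoint has been proposed as the critical value.
In three dimensions, global classical solutions were known for $K<\frac43$ and
global generalized solutions for $K<\sqrt8$; we obtain bounded classical
solutions for all $K\le3$. The proof uses an energy containing an auxiliary
vector field whose divergence is essentially $u$.
For $|\chi(s)|\le K(a+s)^{-k}$ with $k>1$ we prove that all radial solutions are
global and bounded, for arbitrary $K>0$ and every $n\geq3$.
\end{quote}

\section{Introduction}

Keller and Segel \cite{KS} modelled the aggregation of cells which move towards
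a chemical that they produce themselves. When the response of the cells weakens
at high concentrations, their model takes the form
\begin{equation}\label{cp}
\begin{cases}
 u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v),& x\in\Omega,\ t>0,\\
 v_t=\Delta v+u-v,& x\in\Omega,\ t>0,\\
 \nabla u\cdot\nu=\nabla v\cdot\nu=0,& x\in\pa\Omega,\ t>0,\\
 u(x,0)=u_0(x),\ v(x,0)=v_0(x),& x\in\Omega.
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ is the concentration of the signal, and
$\Omega\subset\Rn$ is a smooth bounded domain with outer unit normal $\nu$.
The model sensitivities are $\chi(s)=K(a+s)^{-k}$ with $k\ge1$ and $a\ge0$.
The basic question is how large $K$ may be without causing blow-up.

For $\chi(s)=\frac Ks$, Winkler \cite{W11} proved global existence and Fujie
\cite{F} proved boundedness when $K<\sqrt{2/n}$. This bound was slightly
enlarged by Lankeit \cite{La} for $n=2$ and by Le \cite{Le} for $n\ge3$.
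Ahn--Kang--Lee \cite{AKL} reached $K<\frac4n$ in convex domains. Several results
point to the much larger value $\frac n{n-2}$. Fujie--Senba \cite{FS} replaced
$u_t$ by $\tau u_t$, proved boundedness for $K<\frac n{n-2}$ when $\tau$ is
sufficiently small, and proposed this value as the critical one. For
$K>\frac n{n-2}$, solutions of that problem can become arbitrarily large as
$\tau\to0$ \cite{W22}. For \eqref{cp} itself, Lankeit--Winkler \cite{LW}
constructed global generalized solutions when $K<\sqrt8$ $(n=3)$ or
$K<\frac n{n-2}$ $(n\ge4)$. Their solution concept does not exclude blow-up.
In the parabolic--elliptic version, blow-up does occur for $K>\frac{2n}{n-2}$
\cite{NS}.

For $k>1$, boundedness for every $K>0$ was stated in \cite{W10a}.
Mizukami--Yokota \cite{MY} pointed out a gap in the proof, and obtained
boundedness under the condition $K<k(a+\underline v)^{k-1}\sqrt{2/n}$, where
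$\underline v$ is a lower bound for $v$; see also Ahn \cite{A}. They left the
case of arbitrary $K$ open.

Our aim is to reach the value $\frac n{n-2}$ for $k=1$ in low dimensions, and
to remove the restriction on $K$ for $k>1$ in the radial setting. We assume that
\begin{equation}\label{ini}
 0\le u_0\in C(\overline\Omega)\setminus\{0\},\qquad
 0\le v_0\in W^{1,q}(\Omega)\ \ (q>n),\qquad
 a+v_0>0\ \text{ in }\overline\Omega .
\end{equation}
By a {\it global bounded classical solution} we mean a solution with
\[
 u,v\in C(\overline\Omega\times[0,\infty))\cap
 C^{2,1}(\overline\Omega\times(0,\infty))\cap L^\infty(\Omega\times(0,\infty))
\]
and $v\in L^\infty_{\rm loc}([0,\infty);W^{1,q}(\Omega))$.
Our main result concerns the case $k=1$.

\begin{thm}\label{th1}
Let $n\ge3$ and let $\Omega\subset\Rn$ be a smooth bounded domain.
Let $\chi(s)=\frac K{a+s}$ with $a\ge0$ and
\begin{equation}\label{main}
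 0<K\le\frac9n .
\end{equation}
Then for all $u_0,v_0$ satisfying \eqref{ini}, the problem \eqref{cp} has a
unique global bounded classical solution.
\end{thm}

Since $\frac n{n-2}\le\frac9n$ exactly when $3\le n\le6$, we obtain the following.

\begin{corollary}\label{cor}
If $3\le n\le6$, then the conclusion of Theorem \ref{th1} holds for
$\chi(s)=\frac Ks$ and all $0<K\le\frac n{n-2}$. In particular, in three
dimensions it holds for all $0<K\le3$.
\end{corollary}

The second result concerns the case $k>1$.

\begin{thm}\label{th2}
Let $n\ge3$ and $\Omega=B_R(0)\subset\Rn$. Assume that $a\geq0$ and that
$\chi\in C^2((-a,\infty))$ satisfies
\begin{equation}\label{chik}
 |\chi(s)|\le\frac K{(a+s)^k}\qquad(s>0)
\end{equation}
with some $k>1$ and an arbitrary $K>0$. Then for all radially symmetric
$u_0,v_0$ satisfying \eqref{ini}, the problem \eqref{cp} has a unique global
bounded classical solution.
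\end{thm}

\begin{remark}
The proof of Theorem \ref{th1} allows $9$ to be replaced by a slightly larger
number (Remark \ref{open}). Hence $\frac n{n-2}$ is not the blow-up threshold
of \eqref{cp} when $3\le n\le6$. We do not determine this threshold, and for
$n\ge7$ we do not reach $\frac n{n-2}$, although $\frac9n>\sqrt{2/n}$ for all
$n\le40$. For $k>1$ and arbitrary $K$, the nonradial case is not settled here.
\end{remark}

The idea of the proof of Theorem \ref{th1} is as follows; let $a=0$.
The works \cite{W11,F,MY} use weighted integrals $\io u^p\varphi(v)$.
Gradient terms are added in \cite{La,Le,AKL}; the combination
$\frac uv+\frac K2|\nabla\log v|^2$ leads to the bound $\frac4n$ of \cite{AKL}.
We add a third unknown, a {\it flux potential} $E$ solving
\[
 E_t=\Delta E-\Lambda E-Ku\nabla\log v,\qquad \dv E=u+O(v),
\]
and we estimate
\[
 \io v^{8/5}\Big(\frac uv+\frac{A_1}2\frac{|\nabla v|^2}{v^2}
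 +\frac{A_2}2\frac{|E|^2}{v^2}\Big)^p .
\]
The source term for $E$ contains no second derivatives of $v$, while the
dissipation of $E$ controls $(\dv E)^2$, and hence $u^2$. Thus $E$ supplies
additional quadratic damping. To reach $K=3$ we strengthen the dissipation by
divergence identities of Bochner type, which Gidas--Spruck \cite{GS} used in a
similar way for elliptic equations.

For Theorem \ref{th2} we use the mass distribution function, as in \cite{JL}.
Its drift is dominated by the gradient of a bounded subsolution of the heat
equation, and is therefore small at all but boundedly many scales. We combine
this with a logarithmic estimate in the spirit of Moser \cite{Mo}.

Section 2 recalls local existence and a boundedness criterion. Section 3
constructs $E$ and derives the energy inequality. Section 4 contains the
a priori estimates for $k=1$ and $k>1$ and the proofs of the theorems.

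\section{Preliminaries}

Throughout we write $\Box:=\pa_t-\Delta$ and $z:=a+v$. The letter $c$ denotes
positive constants which are independent of $t$ and may change from line to
line. The following facts are known; see \cite[Theorem 2.3]{La},
\cite[Lemma 2.2]{F} and \cite[Section 2]{MY}.

\begin{lem}\label{local}
Let $\chi\in C^2((-a,\infty))$ and assume \eqref{ini}. Then \eqref{cp} has a
unique maximal classical solution on some interval $[0,\tmax)$. If
$\tmax<\infty$, then $\lp\infty{u(t)}+\|v(t)\|_{W^{1,q}(\Omega)}$ is unbounded.
Both $u$ and $v$ are positive in $\overline\Omega\times(0,\tmax)$, and they are
smooth there if $\chi$ is smooth. Moreover, there is $\eta>0$ such that
\[
 \io u=\io u_0,\qquad \io v\le c,\qquad z\ge\eta
 \qquad\text{for all }t\in(0,\tmax).
\]
\end{lem}

From now on we fix $t_0\in(0,\tmax)$. We denote the Neumann heat semigroup by
$e^{\tau\Delta}$. The next criterion is of a standard type.

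\begin{lem}\label{crit}
Assume \eqref{chik} with some $k\ge1$. Suppose that there are
$\ell\in(n,\infty)$ and $\theta\in[0,\frac12)$ such that
\[
 \lp\ell{e^{\tau\Delta}u(t)}\le c(1+\tau^{-\theta})
 \qquad\text{for all }\tau>0,\ t\in[t_0,\tmax).
\]
Then $\tmax=\infty$, and $u$ and $v$ are bounded.
\end{lem}

\begin{proof}
By \cite[Lemma 1.3]{W10b} there is $\mu>0$ such that, for $1<i<\infty$ and
$i\le j\le\infty$,
\begin{equation}\label{semi}
\begin{split}
 \lp i{\nabla e^{\tau\Delta}\varphi}&\le c(1+\tau^{-\frac12})\lp i\varphi,\\
 \lp j{e^{\tau\Delta}\dv F}&\le
 c\big(1+\tau^{-\frac12-\frac n2(\frac1i-\frac1j)}\big)e^{-\mu\tau}\lp iF,
\end{split}
\end{equation}
where $F\cdot\nu=0$ on $\pa\Omega$. Duhamel's formula gives, for $t\geq t_0$,
\[
 \lp\ell{\nabla v(t)}\le
 c+c\int_0^\infty e^{-\tau}(1+\tau^{-\frac12})(1+\tau^{-\theta})\,d\tau\le c .
\]
Take $i\in(n,\ell)$. By mass conservation and the boundedness of $\chi(v)$,
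\[
 \lp i{u\chi(v)\nabla v}\le c\lp\infty u^{1-\frac1i+\frac1\ell}.
\]
Thus Duhamel's formula for $u$ shows that $N:=\sup_{[t_0,T]}\lp\infty u$
satisfies $N\le c+cN^{1-1/i+1/\ell}$, with $c$ independent of $T<\tmax$.
So $u$ is bounded. Then $v$ is bounded in $W^{1,q}(\Omega)$, and
Lemma \ref{local} applies.
\end{proof}

\section{A flux potential in energy estimates}

In this section $\chi(s)=\frac K{a+s}$ and \eqref{main} holds. We put
\[
 V:=\frac uz,\qquad Y:=\frac{\nabla z}z,
\]
so that $\Box u=-K\dv(uY)$. For a vector field $w$ we write
$Dw=(\pa_jw_i)_{i,j}$, and we consider the boundary conditions
\begin{equation}\label{abs}
 w\cdot\nu=0,\qquad \sum_j\nu_j(\pa_jw_i-\pa_iw_j)=0\quad(1\le i\le n)
 \qquad\text{on }\pa\Omega .
\end{equation}

\begin{lem}\label{flux}
For each $\Lambda\ge1$ there are $C_\Lambda>0$ and a smooth vector field $E$ on
$\overline\Omega\times[t_0,\tmax)$ which satisfies \eqref{abs} and
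\[
 \Box E=-\Lambda E-KuY,\qquad 0\le u-\dv E\le C_\Lambda v .
\]
\end{lem}

\begin{proof}
Let $\zeta(t)$ be smooth and nondecreasing, with $\zeta=0$ for $t\le t_0/2$ and
$\zeta=1$ for $t\ge t_0$. The conditions \eqref{abs} are the absolute boundary
conditions for the Hodge Laplacian on $1$-forms. With them, $-\Delta$ is
self-adjoint and nonnegative in $L^2(\Omega;\Rn)$ and enjoys full elliptic
regularity \cite[Chapter 5, Section 9]{T}. Hence Duhamel's formula solves
\[
 \Box E+\Lambda E=-K\zeta uY,\qquad E(0)=0
\]
under \eqref{abs}. The right-hand side is smooth and vanishes near $t=0$.
So we may differentiate in time arbitrarily often, and $E$ is smooth by elliptic
regularity.

For $\varphi\in C^\infty(\overline\Omega)$, the second condition in \eqref{abs}
gives
\[
 \io(\Delta E-\nabla\dv E)\cdot\nabla\varphi
 =-\sum_{i,j}\io(\pa_jE_i-\pa_iE_j)\,\pa_i\pa_j\varphi=0 .
\]
Testing the equation by $-\nabla\varphi$, we find that $f:=\dv E$ satisfies
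\[
 \io(f_t+\Lambda f)\varphi+\io\nabla f\cdot\nabla\varphi
 =K\zeta\io uY\cdot\nabla\varphi .
\]
Therefore $g:=\zeta u-f$ solves $\Box g+\Lambda g=(\zeta'+\Lambda\zeta)u$ with
zero Neumann and initial data. Since $\Box v+\Lambda v\ge u$, comparison yields
$0\le g\le(\Lambda+\max\zeta')v$.
\end{proof}

\noindent{\bf The energy.}
All decimal numbers below are exact. We set
\begin{equation}\label{par}
 \lambda:=\frac K3\le\frac3n\le1,\qquad p:=1+\frac6\lambda,\qquad m:=\frac85,
 \qquad A_1:=4.35\lambda,\qquad A_2:=\frac3\lambda .
\end{equation}
With $E$ from Lemma \ref{flux}, where $\Lambda$ will be fixed in Section 4, let
\[
 \xi:=\frac Ez,\qquad \Phi:=V+\frac{A_1}2|Y|^2+\frac{A_2}2|\xi|^2,\qquad
 \omega:=z^m\Phi^{p-1},\qquad y(t):=\io\omega\Phi .
\]
Note that $\Phi>0$. We further put
\[
 G:=\nabla\log\omega,\qquad H:=G-Y,\qquad
 \Pi:=\frac{|H|^2}{p-1}+\frac{(m-1)(p-m)}{p(p-1)}|Y|^2,
\]
and, for a vector field $w$ and a number $\beta$,
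\[
 \mathcal B_\beta(w):=|Dw|^2+\beta\big\{(\dv w)^2-\tr\big((Dw)^2\big)
 +(\dv w)\,G\cdot w-G\cdot(Dw)w\big\}.
\]
Finally, let $\beta_j:=\frac{3\lambda\kappa_j}{3-\lambda}$ with
$\kappa_1:=0.15$ and $\kappa_2:=0.2$, and define
\begin{equation}\label{defQ}
\begin{split}
 \mathcal Q:={}&A_1\mathcal B_{\beta_1}(Y)+A_2\mathcal B_{\beta_2}(\xi)
 +\Phi\Pi+V^2-\frac mpV\Phi+A_1V\dv Y\\
 &+V\big\{A_1|Y|^2+(A_1-K)H\cdot Y+A_2K\,Y\cdot\xi+A_2|\xi|^2\big\}.
\end{split}
\end{equation}

\begin{lem}\label{energy}
There is $c>0$, independent of $\Lambda$, such that on $(t_0,\tmax)$
\[
 \frac1p\,y'+\io\omega\mathcal Q+A_2(\Lambda-1)\io\omega|\xi|^2
 \le y+c\int_{\pa\Omega}\omega\Phi .
\]
\end{lem}

\begin{proof}
Let $\mathcal L:=\Box-2Y\cdot\nabla$. Since $\Box z=u-v$, every smooth $f$
satisfies
\[
 \mathcal L\Big(\frac fz\Big)=\frac{\Box f}z-\frac fz\Big(V-\frac vz\Big).
\]
Taking $f=u$, $\nabla z$ and $E$, we obtain
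\begin{gather*}
 \mathcal LV=-\frac Kz\dv(uY)-V^2+\frac vzV,\qquad
 \mathcal LY=\nabla V-\frac azY,\\
 \mathcal L\xi=-V(KY+\xi)-\Big(\Lambda-\frac vz\Big)\xi .
\end{gather*}
As $0\le v\le z$, it follows that
\begin{equation}\label{LPhi}
\begin{split}
 \mathcal L\Phi\le{}&-\frac Kz\dv(uY)+A_1Y\cdot\nabla V
 -A_1|DY|^2-A_2|D\xi|^2-V^2\\
 &-A_2V(KY\cdot\xi+|\xi|^2)-A_2(\Lambda-1)|\xi|^2+\Phi .
\end{split}
\end{equation}
Put $N:=\nabla\log\Phi$. The chain rule gives
\begin{equation}\label{chain}
\begin{split}
 \frac{\Box(z^m\Phi^p)}{p\,\omega}={}&\mathcal L\Phi
 +\frac mp\Big(V-\frac vz\Big)\Phi\\
 &-\Phi\Big\{(p-1)|N|^2+2(m-1)N\cdot Y+\frac{m(m-1)}p|Y|^2\Big\}.
\end{split}
\end{equation}
The expression in braces equals $\Pi$, because $H=(p-1)N+(m-1)Y$.

We integrate by parts in the first two terms on the right of \eqref{LPhi}.
Since $Y\cdot\nu=0$ and $\nabla(\omega/z)=(\omega/z)H$,
\begin{equation}\label{ibp}
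\begin{split}
 -\io\frac\omega z\dv(uY)&=\io\omega V\,H\cdot Y,\\
 \io\omega\,Y\cdot\nabla V&=-\io\omega V(\dv Y+|Y|^2+H\cdot Y).
\end{split}
\end{equation}
Moreover, we have the pointwise identity
\begin{equation}\label{null}
 \omega\mathcal B_\beta(w)=\omega|Dw|^2
 +\beta\dv\big(\omega\,\{(\dv w)w-(Dw)w\}\big).
\end{equation}
Both $w=Y$ and $w=\xi$ satisfy \eqref{abs}. Hence, after extending $\nu$
smoothly,
\[
 \tfrac12\pa_\nu|w|^2=\nu\cdot(Dw)w=-w\cdot(D\nu)w\qquad\text{on }\pa\Omega,
\]
and this is at most $c|w|^2$ in modulus. Also $\pa_\nu V=\pa_\nu z=0$.
So the boundary integrals arising from $\io\Delta(z^m\Phi^p)$ and from
\eqref{null} are bounded by $c\int_{\pa\Omega}\omega\Phi$.
Multiplying \eqref{chain} by $\omega$, integrating, and using \eqref{LPhi},
\eqref{ibp} and \eqref{null}, we obtain the claim.
\end{proof}

It remains to show that $\mathcal Q$ is coercive. This is a pointwise, algebraic
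statement. We begin with $\mathcal B_\beta$.

\begin{lem}\label{matrix}
Let $0<\kappa\le\frac13$ and $\beta=\frac{3\lambda\kappa}{3-\lambda}$. Then
\[
 \mathcal B_\beta(w)\ge\lambda\Big\{\Big(\frac13+\kappa\Big)(\dv w)^2
 +\kappa(\dv w)\,G\cdot w-\frac{9\kappa^2}{4(4-9\kappa^2)}|G|^2|w|^2\Big\}.
\]
\end{lem}

\begin{proof}
Write $d=\dv w$, $g=G\cdot w$ and $h=|G||w|$. Let $X_\pm$ and $Z_\pm$ be the
symmetric and antisymmetric parts of $Dw$ and of $(G_iw_j)_{i,j}$, respectively.
Then $|Z_\pm|^2=\frac12(h^2\pm g^2)$, and
\[
 \mathcal B_\beta(w)=(1-\beta)|X_+|^2-\beta X_+:Z_+
 +(1+\beta)|X_-|^2-\beta X_-:Z_-+\beta(d^2+dg).
\]
We complete both squares and apply $|X|^2\ge\frac1n(\tr X)^2\ge\frac\lambda3(\tr X)^2$
to the first one. This gives
\[
 \mathcal B_\beta(w)\ge\frac{\lambda(1-\beta)}3
 \Big(d-\frac{\beta g}{2(1-\beta)}\Big)^2+\beta(d^2+dg)
 -\frac{\beta^2(h^2+\beta g^2)}{4(1-\beta^2)} .
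\]
Since $\beta(1-\frac\lambda3)=\lambda\kappa$, the right-hand side equals
\[
 \lambda\Big(\frac13+\kappa\Big)d^2+\lambda\kappa\,dg
 +\frac{\beta^2}{4(1-\beta^2)}
 \Big\{\lambda\Big(\frac13-\kappa\Big)g^2-h^2\Big\}.
\]
The claim follows from $\kappa\le\frac13$, $\beta\le\frac32\lambda\kappa$ and
$\lambda\le1$.
\end{proof}

The next lemma is the key step. It is the only place where the relation between
$\dv E$ and $u$ is used.

\begin{lem}\label{key}
There are $\ep>0$ and $c>0$, depending only on $K$, such that
\[
 \mathcal Q\ge\ep V^2+\ep\Phi(|Y|^2+|H|^2)-c\,C_\Lambda^2 .
\]
\end{lem}

\begin{proof}
We remove $\lambda$ by putting
\[
 (\tilde Y,\tilde H,\tilde G):=\sqrt\lambda\,(Y,H,G),\qquad
 \tilde\xi:=\frac\xi{\sqrt\lambda},\qquad d:=\lambda\dv Y .
\]
Let $P_1:=\tilde Y\cdot\tilde\xi$ and $P_2:=\tilde H\cdot\tilde\xi$.
By Lemma \ref{flux},
\[
 \dv\xi=V-P_1-\sigma\qquad\text{with }0\le\sigma\le C_\Lambda .
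\]
From \eqref{par} we have $\frac mp\le\frac8{35}\le0.23$ and
$\frac{(m-1)(p-m)}{p(p-1)}=\frac\lambda{10}(1-\frac mp)\geq\frac{3\lambda}{40}$.
Therefore
\begin{equation}\label{e1}
 \Phi=V+\frac{4.35}2|\tilde Y|^2+\frac32|\tilde\xi|^2,\qquad
 \Pi\ge\frac16|\tilde H|^2+\frac3{40}|\tilde Y|^2 .
\end{equation}
The expression in braces in \eqref{defQ} equals
\begin{equation}\label{e2}
 4.35|\tilde Y|^2+1.35\,\tilde H\cdot\tilde Y+9P_1+3|\tilde\xi|^2 .
\end{equation}
The number $\frac{9\kappa^2}{4(4-9\kappa^2)}$ is at most $\frac1{75}$ for
$\kappa=0.15$, and at most $\frac1{40}$ for $\kappa=0.2$.
Using Lemma \ref{matrix} and then minimizing over $d$, we find
\begin{equation}\label{e3}
\begin{split}
 &A_1\mathcal B_{\beta_1}(Y)+A_1V\dv Y\\
 &\quad\ge4.35\Big\{\frac{29}{60}d^2+d\,(V+0.15\,\tilde G\cdot\tilde Y)
 -\frac1{75}|\tilde G|^2|\tilde Y|^2\Big\}\\
 &\quad\ge-2.25(V+0.15\,\tilde G\cdot\tilde Y)^2-0.058|\tilde G|^2|\tilde Y|^2\\
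 &\quad\ge-2.25V^2-0.675V(|\tilde Y|^2+\tilde H\cdot\tilde Y)
 -\frac{4.35}{40}|\tilde G|^2|\tilde Y|^2,
\end{split}
\end{equation}
because $0.050625+0.058\le0.10875$. Lemma \ref{matrix} also gives
\begin{equation}\label{e4}
\begin{split}
 A_2\mathcal B_{\beta_2}(\xi)
 &\ge1.6(V-P_1-\sigma)^2+0.6(V-P_1-\sigma)(P_1+P_2)
 -\frac3{40}|\tilde G|^2|\tilde\xi|^2\\
 &\ge1.6V^2-2.6VP_1+0.6VP_2+P_1^2-0.6P_1P_2
 -\frac3{40}|\tilde G|^2|\tilde\xi|^2-\sigma S,
\end{split}
\end{equation}
where $S:=3.2V-2.6P_1+0.6P_2$.

We insert \eqref{e1}--\eqref{e4} into \eqref{defQ}. The resulting coefficients
of $V^2$, $V|\tilde Y|^2$ and $V|\tilde\xi|^2$ are, respectively,
\begin{gather*}
 1-0.23-2.25+1.6=0.12,\\
 4.35-0.50025+0.075-0.675\ge3.24,\qquad 3-0.345\ge2.65 .
\end{gather*}
We split the remaining terms $6.4VP_1+0.6VP_2$ into $V(5.8P_1+0.75P_2)$ and
$V(0.6P_1-0.15P_2)$. This leads to
\begin{equation}\label{sos}
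 \mathcal Q\ge\Big(\frac{4.35}2|\tilde Y|^2+\frac32|\tilde\xi|^2\Big)
 Q_0(\tilde Y,\tilde H)+VQ_1+Q_2-\sigma S,
\end{equation}
where
\begin{align*}
 Q_0(f,g)&:=\frac16|g|^2+\frac3{40}|f|^2-\frac1{20}|f+g|^2
 =\frac1{40}|f-2g|^2+\frac1{60}|g|^2,\\
 Q_1&:=\frac16|\tilde H|^2+0.675\,\tilde H\cdot\tilde Y
 +0.75\,\tilde H\cdot\tilde\xi
 +3.24|\tilde Y|^2+5.8\,\tilde Y\cdot\tilde\xi+2.65|\tilde\xi|^2,\\
 Q_2&:=0.12V^2+0.6VP_1-0.15VP_2+P_1^2-0.6P_1P_2 .
\end{align*}
The form $Q_0$ is positive definite. So is $Q_1$, since
\[
 Q_1=\tfrac16|\tilde H+2.025\tilde Y+2.25\tilde\xi|^2
 +2.5565625|\tilde Y|^2+4.28125\,\tilde Y\cdot\tilde\xi+1.80625|\tilde\xi|^2
\]
and $4.28125^2<18.4<4\cdot2.5565625\cdot1.80625$. Finally,
\begin{align*}
 Q_2+\tfrac32Q_0(P_1,P_2)={}&0.12(V+2.5P_1-0.625P_2)^2\\
 &+0.2875P_1^2-0.375P_1P_2+0.128125P_2^2
\end{align*}
is positive definite in $(V,P_1,P_2)$, since
$0.375^2<0.145<4\cdot0.2875\cdot0.128125$.

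The Cauchy--Schwarz inequality gives
$|\tilde\xi|^2Q_0(\tilde Y,\tilde H)\ge Q_0(P_1,P_2)$. Hence, for a small
absolute constant $\ep_1>0$,
\[
 \Big(\frac32-\ep_1\Big)|\tilde\xi|^2Q_0(\tilde Y,\tilde H)+Q_2
 \ge\ep_1(V^2+P_1^2+P_2^2).
\]
We use this in \eqref{sos} and absorb $\sigma S$ by Young's inequality.
The remaining terms control $V^2$ and
$(V+|\tilde Y|^2+|\tilde\xi|^2)(|\tilde Y|^2+|\tilde H|^2)$, as required.
\end{proof}

\begin{remark}\label{open}
Suppose that we take $\lambda=K/K_0\le\frac3n$ in \eqref{par}. Then only the
coefficients $1.35$ and $9$ in \eqref{e2} change; they become $4.35-K_0$ and
$3K_0$. Both changes can be put into $Q_1$, which stays positive definite for
$K_0$ close to $3$. So the whole argument works for $K\le3K_0/n$ with an
absolute constant $K_0>3$.
\end{remark}

\section{Global existence and boundedness}

\subsection{Energy estimate in the case $k=1$}

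\begin{lem}\label{Lp}
Under the assumptions of Theorem \ref{th1}, the exponent $p$ in \eqref{par}
satisfies $p>n$, and $\lp p{u(t)}\le c$ for all $t\in[t_0,\tmax)$.
\end{lem}

\begin{proof}
Clearly $p\ge2n+1$. Since $\nabla\log(\omega\Phi)=G+\frac{G-mY}{p-1}$, the trace
embedding of $W^{1,1}(\Omega)$ into $L^1(\pa\Omega)$ gives, for any $\delta>0$,
\[
 \int_{\pa\Omega}\omega\Phi\le c\io\omega\Phi\,(1+|Y|+|H|)
 \le\delta\io\omega\Phi(|Y|^2+|H|^2)+c(\delta)\,y .
\]
By Lemmas \ref{energy} and \ref{key} there is thus $c_1>0$, independent of
$\Lambda$, such that
\[
 \frac1p\,y'+y\le\io\omega\Big\{c_1\Phi-\ep V^2-\frac\ep2\Phi|Y|^2
 -A_2(\Lambda-1)|\xi|^2+c\,C_\Lambda^2\Big\}.
\]
We now fix $\Lambda:=1+\frac{c_1}2$. As $\Phi\geq\frac{A_1}2|Y|^2$, the
expression in braces is at most
\[
 c_1V-\ep V^2+\frac{c_1A_1}2|Y|^2-\frac{\ep A_1}4|Y|^4+c\,C_\Lambda^2,
\]
which is bounded above. By Young's inequality,
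\begin{equation}\label{odi}
 \frac1p\,y'+y\le c\io z^m\Phi^{p-1}\le\frac14\,y+c\io z^m .
\end{equation}
Because $\frac m2<1$, the integral $\io z^{m/2}$ is bounded. Ehrling's lemma
applied to $z^{m/2}$ yields, for any $\delta>0$,
\begin{equation}\label{ehr}
 \io z^m\le\delta\io z^m|Y|^2+c(\delta)
 \le\frac{2\delta}{A_1}\Big(y+\io z^m\Big)+c(\delta).
\end{equation}
For small $\delta$, \eqref{odi} and \eqref{ehr} give
$\frac1py'+\frac12y\le c$. Hence $y$ and $\io z^m$ are bounded on $[t_0,\tmax)$.

Since $\io z^m|Y|^{2p}\le cy$, the function $z^{m/(2p)}$ is bounded in
$W^{1,2p}(\Omega)\subset L^\infty(\Omega)$. So $z$ is bounded, and
$\io u^p=\io z^pV^p\le cy\le c$.
\end{proof}

\subsection{Mass estimates in the case $k>1$}

We now work under the assumptions of Theorem \ref{th2}. By uniqueness the
solution is radial. With $r=|x|$ we put
\[
 U(r,t):=\int_0^rs^{n-1}u(s,t)\,ds,\qquad b:=\chi(v)v_r,\qquad
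 \psi_0:=\frac K{k-1}z^{1-k}.
\]
Then
\begin{equation}\label{eqU}
 \mathcal PU:=U_t-U_{rr}+\Big(\frac{n-1}r+b\Big)U_r=0 .
\end{equation}
By \eqref{chik} and Lemma \ref{local},
\begin{equation}\label{psi0}
 |b|\le|\nabla\psi_0|,\qquad 0\le\psi_0\le\frac{K\eta^{1-k}}{k-1},\qquad
 \Box\psi_0\le Kz^{-k}v\le K\eta^{1-k}.
\end{equation}

We shall prove that $U\le cr^{n-1}$, using only this structure.
Let $\mathcal C_\rho:=\overline{B_\rho}\times[-\rho^2,0]$ and fix $M>0$.
Consider $U\in C^{2,1}([0,1]\times[-1,0])$, a continuous function $b$ and a
radial function $\psi\in C^{2,1}(\mathcal C_1)$. We call the triple
$(U,b,\psi)$ {\it admissible} if \eqref{eqU} holds and
\[
 0\le U\le1,\quad U_r\ge0,\quad U(0,t)=0,\qquad
 0\le\psi\le M,\quad \Box\psi\le0,\quad |b|\le|\psi_r| .
\]
This notion is invariant under scaling. Indeed, suppose that
$\overline{B_\rho}\times[t_1-\rho^2,t_1]\subset\mathcal C_1$ and that $U\le N$
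there, with $N>0$. Then $(U/N,\rho b,\psi)$, evaluated at
$(\rho r,t_1+\rho^2t)$, is admissible.

In the next three lemmas the triple is admissible, and all constants depend only
on $n$ and $M$. We set
\[
 \Sigma(\rho):=\max_{\mathcal C_\rho}e^{2\psi},\qquad f:=\Sigma(1)-e^{2\psi},
\]
so that
\begin{equation}\label{f}
 0\le f\le e^{2M},\qquad \Box f\ge4e^{2\psi}\psi_r^2\ge b^2 .
\end{equation}

\begin{lem}\label{log}
Let $L,\ep>0$ and $Z:=-\log\big(1-(1-e^{-L})U\big)$. Then for
$0<\rho\le\frac14$ and $t\in[-\frac18,0]$,
\begin{equation}\label{logest}
 Z(\rho,t)\le c_0L\rho^n+\ep
 +\rho^{-2}\int_{-1/4}^t\int_0^{1/2}{\bf 1}_{\{Z>\ep\}}\,b^2r\,dr\,dt',
\end{equation}
where $c_0=c_0(n)$. Moreover, there are $c_1,\gamma>0$ such that
\begin{equation}\label{holder}
 U(r,t)\le c_1r^\gamma\qquad\text{for }0\le r\le1,\ -\tfrac14\le t\le0 .
\end{equation}
\end{lem}

\begin{proof}
We have $0\le Z\le L$, $Z_r\geq0$ and
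\[
 Z_t-Z_{rr}+\frac{n-1}rZ_r=-bZ_r-Z_r^2\le\frac{b^2}4 .
\]
For $t>-\frac14$ let
\[
 h(r,t):=c_*\int_0^{r/\sqrt{t+1/4}}s^{n-1}e^{-s^2/4}\,ds,
\]
where $c_*$ is chosen so that $h=1$ at $r=\sqrt{t+1/4}$.
Then $h_t-h_{rr}+\frac{n-1}rh_r=0$, and $h\le c(n)r^n$ for $t\ge-\frac18$.
The function $W:=(Z-Lh-\ep)_+$ vanishes for $r\ge\sqrt{t+1/4}$ and, uniformly in
$t$, near $r=0$. In particular it vanishes for $t$ close to $-\frac14$.
Since $rW_{rr}-(n-1)W_r=(rW_r-nW)_r$, Kato's inequality gives
\[
 \int_0^{1/2}W(r,t)\,r\,dr\le
 \frac14\int_{-1/4}^t\int_0^{1/2}{\bf 1}_{\{Z>\ep\}}\,b^2r\,dr\,dt' .
\]
Restricting the left-hand side to $\rho<r<2\rho$ and using $Z_r\ge0$, we get
\eqref{logest}.

Next, let $\zeta(r)\geq0$ be a smooth cutoff which equals $1$ on $[0,\frac12]$
and vanishes near $r=1$. As $r\Delta f=(rf_r+(n-2)f)_r$, we infer from \eqref{f}
that
\[
 \int_0^1\zeta b^2r\,dr\le\frac d{dt}\int_0^1\zeta fr\,dr+(n-2)f(0,t)
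 +\int_0^1f\,\{(n-2)\zeta'-(r\zeta')'\}\,dr .
\]
Hence the double integral in \eqref{logest} is bounded by a constant.
Choose $\rho_0\le\frac14$ with $c_0\rho_0^n\le\frac12$, take $\ep=1$, and then
take $L$ large. We obtain $Z\le\frac34L$ in $\mathcal C_{\rho_0}$, that is,
\[
 U\le\frac{1-e^{-3L/4}}{1-e^{-L}}<1\qquad\text{in }\mathcal C_{\rho_0}.
\]
Iterating this by scaling, starting from the cylinder
$\overline{B_{1/2}}\times[t-\frac14,t]$, we arrive at \eqref{holder}.
\end{proof}

\begin{lem}\label{good}
There are $\vartheta,\delta\in(0,\frac12)$ such that
$\Sigma(1)-\Sigma(\delta)\le\delta$ implies $U\le\vartheta^{n-1}$ in
$\mathcal C_\vartheta$.
\end{lem}

\begin{proof}
Fix $\vartheta\in(0,\frac18]$ with $(2^{n+1}c_0+5)\vartheta\le1$.

We first treat a short final time interval. Let $\mu\ge2/\vartheta$,
$\tau:=\mu^{-2}$ and
\[
 \Gamma_\pm:=\exp\{\pm\mu(r-\vartheta)+c_2\mu^2(t+\tau)\}.
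\]
Note that $\mathcal Pf=\Box f+(\frac{2(n-1)}r+b)f_r$ and
$|bf_r|\le2e^{2\psi}\psi_r^2$. For $r\ge\vartheta/2\geq1/\mu$, it follows from
\eqref{f} that
\[
 \frac{\mathcal P\big((1+f)\Gamma_\pm\big)}{\Gamma_\pm}
 \ge2\psi_r^2-c\mu|\psi_r|+(c_2-n)\mu^2\ge0,
\]
provided that $c_2=c_2(n,M)$ is large. The comparison principle on
$[\frac\vartheta2,\frac{3\vartheta}2]\times[-\tau,0]$ then gives
\[
 U\le U(2\vartheta,-\tau)+e^{-\mu\vartheta/2}(1+f)(\Gamma_++\Gamma_-).
\]
At $r=\vartheta$ the last term is at most $2(1+e^{2M})e^{c_2-\mu\vartheta/2}$.
So we can fix $\mu$, and hence $\tau<\frac18$, such that
\begin{equation}\label{top}
 U(\vartheta,t)\le U(2\vartheta,-\tau)+\vartheta^n
 \qquad\text{for }-\tau\le t\le0 .
\end{equation}

For earlier times we use \eqref{logest} with $L=1$, $\ep=\vartheta^n$ and
$\rho=2\vartheta$. In this case $\frac12U\le Z\le U$. By \eqref{holder}, the
integrand vanishes for $r<r_*:=(\vartheta^n/c_1)^{1/\gamma}$. Thus
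\begin{equation}\label{early}
 \frac12U(2\vartheta,t)\le(2^nc_0+1)\vartheta^n
 +c\int_{-1/4}^{-\tau}\int_{B_{1/2}}b^2\,dx\,dt'
 \qquad\text{for }-\tfrac18\le t\le-\tau .
\end{equation}
By assumption, $f(x_*,t_*)\le\delta$ at some point
$(x_*,t_*)\in\mathcal C_\delta$. We require $\delta^2\le\tau/2$.
The Dirichlet heat kernel $\mathcal G(x,x',s)$ of $B_1$ has a positive lower
bound for $|x|,|x'|\le\frac12$ and $\frac\tau2\le s\le1$, and \eqref{f} implies
\[
 \delta\ge f(x_*,t_*)\ge\int_{-1/4}^{-\tau}\int_{B_{1/2}}
 \mathcal G(x_*,x,t_*-t')\,b^2\,dx\,dt' .
\]
Hence the last term in \eqref{early} is at most $\vartheta^n$ if $\delta$ is
small. Together with \eqref{top} and $U_r\ge0$, this gives
$U\le(2^{n+1}c_0+5)\vartheta^n\le\vartheta^{n-1}$ in $\mathcal C_\vartheta$.
\end{proof}

\begin{lem}\label{decay}
We have $U(r,0)\le cr^{n-1}$ for $0\le r\le1$.
\end{lem}

\begin{proof}
Choose $J\in\mathbb N$ with $\vartheta^J\le\delta$. Since $\Sigma$ is
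nondecreasing,
\[
 \sum_{j=0}^\infty\big(\Sigma(\vartheta^j)-\Sigma(\delta\vartheta^j)\big)
 \le\sum_{j=0}^\infty\big(\Sigma(\vartheta^j)-\Sigma(\vartheta^{j+J})\big)
 \le Je^{2M}.
\]
So at most $Je^{2M}/\delta$ terms on the left exceed $\delta$.
Let $N_j$ be the maximum of $U$ over $\mathcal C_{\vartheta^j}$.
We always have $N_{j+1}\le N_j$. For each index $j$ whose term does not exceed
$\delta$, Lemma \ref{good} and scaling give $N_{j+1}\le\vartheta^{n-1}N_j$.
Therefore $N_j\le c\,\vartheta^{j(n-1)}$ for all $j$.
\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{Lp}, the hypothesis of Lemma \ref{crit} holds with $\ell=p$ and
$\theta=0$. Uniqueness is part of Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\rho:=\min\{1,R,\sqrt{t_0/2}\}$ and $t_1\in[t_0,\tmax)$. Put
\[
 \psi:=\psi_0+K\eta^{1-k}(t_1-t),
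\]
and let $N:=U(R,t)$, which is independent of $t$. By \eqref{eqU} and
\eqref{psi0}, the triple $(U/N,\rho b,\psi)$, evaluated at
$(\rho r,t_1+\rho^2t)$, is admissible with $M=\frac{kK}{k-1}\eta^{1-k}$.
Lemma \ref{decay} and the bound $U\le N$ yield
\[
 U(r,t)\le cr^{n-1}\qquad\text{for }0\le r\le R,\ t\in[t_0,\tmax).
\]
Let $\bar u$ be the mean value of $u_0$. Then the vector field
$F:=(r^{-n}U-\bar u/n)\,x$ is uniformly bounded, and it satisfies $F\cdot\nu=0$
and $\dv F=u-\bar u$. By \eqref{semi},
\[
 \lp{4n}{e^{\tau\Delta}u(t)}\le c(1+\tau^{-1/2}).
\]
Interpolating with $\lp1{e^{\tau\Delta}u(t)}=\io u_0$, we obtain the hypothesis
of Lemma \ref{crit} with $\ell=2n$ and some $\theta<\frac12$.
\end{proof}

\end{document}
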